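\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Entire Solutions of Forced Mean Curvature Flow Equations]
{Entire Solutions and Large Time Behavior of Anisotropic Forced Mean Curvature Flow Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the uniformly continuous entire solutions of the arrival time equation of forced mean curvature flow in every dimension. They are concave, and they are in one-to-one correspondence with the nonzero finite measures on the boundary of the Wulff shape. In particular, all Lipschitz traveling graphs are determined. We also solve the associated free boundary problem up to a bounded error, uniformly for all times and for arbitrary, possibly unbounded, initial sets with an interior ball condition. The concavity holds for every smooth even anisotropy with a uniformly convex force. The other results require a relation between curvature and force, which is automatic in the plane and when the curvature and the force are isotropic.
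\end{abstract}

\tableofcontents

\section{Introduction}

We are concerned with the degenerate elliptic equation
\begin{equation}\label{E}
F(DU,D^2U):=-\tr\big(a(DU)D^2U\big)+c(DU)=1,\qquad a=\sigma\,{}^t\!\sigma, \tag{E}
\end{equation}
in $\R^n$, $n\ge2$. A solution is the arrival time of a front $\partial D_t$, $D_t=\{U<t\}$, that is moved by its curvature and by an outer force. Sato \cite{Sat} studied the free boundary problem in which (\ref{E}) is posed outside a given set $D_0$ and $D_t$ is unknown. He represented the solutions by a game of Kohn--Serfaty type \cite{KS}, proved a comparison principle, and deduced that for bounded $D_0$ the upper limit of $D_t/t$ lies in the Wulff shape of $c$.

This paper answers two questions about the behavior of such fronts at large times. The first is which shapes the front can take locally. These shapes are the solutions of (\ref{E}) in the whole space, and we find all of them. The second is where the front is, for a general set $D_0$. We locate it up to a bounded distance.

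We make the following assumptions.
\begin{enumerate}[({A}1)]
\item $\sigma:\R^n\setminus\{0\}\to\mathbb{M}^{n\times m}$ and $c:\R^n\setminus\{0\}\to(0,\infty)$ are smooth, even, and positively homogeneous of degree $0$ and $1$, respectively.
\item The range of $\sigma(p)$ is $p^\perp$.
\item $D^2c(p)$ is positive definite on $p^\perp$.
\item $a(p)=b(p)\,c(p)D^2c(p)$ for a positive function $b$.
\end{enumerate}
These are stronger than the assumptions of \cite{Sat}. The main example is the motion
\[
V=-b(\mathbf n)\kappa+1
\]
in any dimension. Here $V$, $\mathbf n$ and $\kappa$ are the normal velocity, the outer normal and the mean curvature of $\partial D_t$. More generally, (A4) describes the motions $V=c(\mathbf n)\big(1-b(\mathbf n)\Div Dc(\mathbf n)\big)$. If $n=2$, then (A4) follows from (A1)--(A3), so that all the equations $V=-b(\mathbf n)\kappa+c(\mathbf n)$ of Angenent and Gurtin \cite{AG} with smooth even coefficients and $c+c''>0$ are included.

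The convergence of $D_t/t$ to the Wulff shape was proved in \cite{Sor} for first-order equations, and in \cite{Son,IPS} for curvature flows from large bounded sets; see also \cite{CZ,BR}. Much less is known about entire solutions. Ninomiya and Taniguchi \cite{NT} determined the traveling curves of $V=1-\kappa$ in the plane. In higher dimensions, Monneau, Roquejoffre and Roussier-Michon \cite{MRR} constructed convex traveling graphs with a prescribed cone at infinity. They observed that every measure on a sphere gives a subsolution through the logarithm of its Laplace transform, and they used it in Perron's method. We show that measures give the exact parametrization, for traveling graphs and for all other entire solutions.
\vspace{1ex}\\
\textbf{Main results.}
Let
\[
W(x)=\max_{p\ne0}\frac{x\cdot p}{c(p)},\qquad \Sigma=\{W=1\},\qquad \omega(x)=\frac{x}{W(x)},\qquad \tau(x)=2b(DW(x)).
\]
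Thus $W$ is a norm and $\Sigma$ is the boundary of the Wulff shape. Balls $B(x,r)$ and Lipschitz constants always refer to $W$. On $\Sigma$ we use the measure
\[
d\gamma=(2\pi\tau)^{-\frac{n-1}2}\det\big(D^2W|_{T_\omega\Sigma}\big)^{1/2}\,d\mathcal H^{n-1}.
\]
Let $\E$ be the set of uniformly continuous viscosity solutions of (\ref{E}) in $\R^n$, with locally uniform convergence. Let $\M$ be the set of nonzero finite nonnegative measures on $\Sigma$, with weak convergence. For $\mu\in\M$ we define a function $u_\mu$ by
\[
\int_\Sigma\exp\Big(\frac{u_\mu(x)+DW(\omega)\cdot x}{\tau(\omega)}\Big)d\mu(\omega)=1 .
\]
For $V=1-\kappa$ we have $\tau=2$ and $u_\mu(x)=-2\log\int e^{\omega\cdot x/2}d\mu(\omega)$.

\begin{thm}\label{thm:class}
Assume $(\mathrm A1)$--$(\mathrm A4)$.
\begin{enumerate}[$(1)$]
\item For every $U\in\E$, the following limit exists in $\M$:
\[
\mu^U:=\lim_{R\to\infty}R^{\frac{n-1}2}\exp\Big(-\frac{U(R\omega)+R}{\tau(\omega)}\Big)\,d\gamma(\omega).
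\]
\item The map $U\mapsto\mu^U$ is a homeomorphism from $\E$ onto $\M$. Moreover, $U_1\le U_2$ if and only if $\mu^{U_1}\ge\mu^{U_2}$.
\item There is $C=C(F)$ such that $|U-u_{\mu^U}|\le C$ in $\R^n$ for all $U\in\E$.
\end{enumerate}
\end{thm}

Point masses correspond to planar fronts, and finite sums of point masses to V-shaped, pyramidal and polyhedral fronts. There is a similar formula for the free boundary problem.

\begin{thm}\label{thm:fbp}
Assume $(\mathrm A1)$--$(\mathrm A4)$. Let $D_0\neq\emptyset$ be any union of balls of radius $r_0>0$. Let $U\ge0$ be an $L$-Lipschitz function on $\R^n$ that vanishes on $D_0$ and solves $(\ref{E})$ in $\R^n\setminus\overline D_0$. Then
\begin{equation}\label{eq:formula}
\frac1C\le\int_{D_0}\big(1+W(y-x)\big)^{-\frac{n-1}2}\exp\Big(\frac{U(x)-W(y-x)}{\tau(y-x)}\Big)dy\le C
\end{equation}
for all $x\notin D_0$, where $C$ depends only on $F$, $L$ and $r_0$. If $r_0\ge r_*(F)$, such a function $U$ exists with $L=2$.
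\end{thm}

The inequalities (\ref{eq:formula}) determine $U(x)$ up to an error that is bounded independently of $x$ and $D_0$. For $V=1-\kappa$ they read
\[
U(x)=-2\log\int_{D_0}\frac{e^{-|x-y|/2}}{(1+|x-y|)^{(n-1)/2}}\,dy+O(1).
\]
This contains the logarithmic delay of an expanding ball, the logarithmic advance of a closing hole, and the corrections for all intermediate geometries. Assumption (A4) is necessary for such a formula; see Remark \ref{rem:nec}. It is not needed for the next result.

\begin{thm}\label{thm:concave}
Assume $(\mathrm A1)$--$(\mathrm A3)$. Every $U\in\E$ is concave and $1$-Lipschitz, and it is smooth with $DU\ne0$ in $\{U<\sup U\}$.
\end{thm}

Conversely, if the complements of $D_t$ form a convex ancient solution, continued up to its extinction, then the speed is at least $c(\mathbf n)$ and the arrival time belongs to $\E$. Theorem \ref{thm:class} therefore lists all convex ancient solutions of the forced flow.

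We mention some related works. The linear model for Theorem \ref{thm:class} is the representation of positive solutions of $\Delta w=w/4$ by measures \cite{CL}. Entire solutions indexed by measures were constructed for the Fisher--KPP equation in \cite{HN}, and traveling fronts indexed by convex sets for the Allen--Cahn equation in \cite{Tan}. For logarithmic delays in reaction-diffusion equations, see \cite{Yag,Rou} for expanding fronts and \cite{HR} for unbounded initial sets. Convex ancient solutions without force are studied in \cite{Wan,BLT}. The preservation of convexity is proved in \cite{GGIS}, and by means of Sato's game in \cite{ST}. We know of no earlier classification for the forced flow in dimension $n\ge3$, and of no uniform estimate like (\ref{eq:formula}) for it.

The main step of the proof is a conservation law. A Hopf--Cole transformation does not linearize (\ref{E}). We show, however, that the flux of the transformed function along rays is conserved up to an error that is summable over dyadic scales. No regularity of the front is required for this. Our maximum principle arguments use the method of multiplying variables of \cite{IL,GGIS}.
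\vspace{1ex}\\
\textbf{Organization.}
Section 2 contains a gradient estimate and the proof of Theorem \ref{thm:concave}. In Section 3 we prove the conservation law and construct $\mu^U$. Theorems \ref{thm:class} and \ref{thm:fbp} are proved in Section 4, which ends with applications.

\section{Preliminaries}

In this section we assume only (A1)--(A3). Subsolutions and supersolutions are understood in the viscosity sense, with the envelopes $F_*$ and $F^*$ at $p=0$; see \cite{CIL,Gig}. Note that $|F(p,X)|\le C(|p|+|X|)$.

The norm $W$ is smooth away from $0$, and $W^2$ and $c^2$ are strongly convex and of class $C^{1,1}$. We have
\begin{equation}\label{eq:dual}
c(DW)=1,\qquad Dc(DW)=\omega,\qquad \tr\big(D^2c(DW)D^2W\big)=\Div\omega=\frac{n-1}W .
\end{equation}
In particular, $\tr(a(DW)D^2W)\le C_1/W$ for a constant $C_1$. A function on a convex set is $L$-Lipschitz if and only if it is locally Lipschitz and $c(DU)\le L$ a.e. The defect in the triangle inequality satisfies
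\begin{equation}\label{eq:tri}
\Delta(x,y):=W(x)+W(y)-W(x+y)\asymp\min\{W(x),W(y)\}\,|\omega(x)-\omega(y)|^2 .
\end{equation}
Indeed, if $W(y)\le W(x)$, then
\[
W(y)\big(2-W(\omega(x)+\omega(y))\big)\le\Delta(x,y)\le W(y)\big(1-DW(x)\cdot\omega(y)\big).
\]

We use the theorem on sums \cite[Theorem 3.2]{CIL} in the following form.

\begin{lem}\label{lem:sums}
Let $u_1,\dots,u_k$ be upper semicontinuous and let $\Psi$ be smooth. Suppose that $\sum u_i(x_i)-\Psi$ has a local maximum at some point, and let $H=D^2\Psi$ there. For each $\varepsilon>0$ there are matrices $X_i$ with $(D_{x_i}\Psi,X_i)\in\overline J^{2,+}u_i(x_i)$ such that
\[
0\le Q:=H+\varepsilon H^2-\diag(X_1,\dots,X_k)\le\big(\varepsilon^{-1}+2\|H\|+\varepsilon\|H\|^2\big)I .
\]
\end{lem}

For $kn\times m$ matrices we write $Q[S,S']=\tr({}^t\!S\,Q\,S')$. As $Q\ge0$, this form satisfies the Cauchy--Schwarz inequality.

\begin{lem}\label{lem:barrier}
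If $U$ is a supersolution in $B(x,r)$ and is continuous up to the boundary, then there is $z\in\partial B(x,r)$ with $U(z)\le U(x)-r+C\log(2+r)$.
\end{lem}

\begin{proof}
Let $g(0)=0$ and $g'(s)=s^3/(s+C_1)^3$, so that $g(r)\ge r-C\log(2+r)$. The function $\phi=-g(W(\cdot-x))$ is $C^2$. Away from $x$ we have $F(D\phi,D^2\phi)\le g'(W)(1+C_1/W)<1$, and at $x$ both $D\phi$ and $D^2\phi$ vanish. Hence $U-\phi$ attains its minimum on $\partial B(x,r)$.
\end{proof}

\begin{lem}\label{lem:perron}
Let $u_-\le u_+$, where $u_-$ is a subsolution in $\R^n$, and $u_+$ is $L$-Lipschitz in $\R^n$ and a supersolution in an open set $\Omega$. Then there is an $L$-Lipschitz function $U$ with $u_-\le U\le u_+$ that solves $(\ref{E})$ in $\Omega$.
\end{lem}

\begin{proof}
Let $U$ be the supremum of the subsolutions in $\R^n$ that lie below $u_+$. This class is invariant under $u\mapsto u(\cdot+h)-LW(h)$, so $U$ is $L$-Lipschitz. It is a solution in $\Omega$ by Perron's method \cite{CIL,Gig}.
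\end{proof}

\subsection{A gradient estimate}

\begin{prop}\label{prop:grad}
\begin{enumerate}[$(1)$]
\item If $U$ is an $L$-Lipschitz solution in an open set $\Omega$, then $c(DU)\le1+C/\dist(\cdot,\partial\Omega)$ a.e., where $C=C(F,L)$.
\item Every $U\in\E$ is $1$-Lipschitz.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U$ be a solution in $\{|x|<2R\}$ with $U(x)-U(y)\le\eta+LW(x-y)$, where $\eta\ge0$. Put $\ell(y)=MR/(R^2-|y|^2)$. We claim that, for a large $M=M(F,L)$,
\begin{equation}\label{eq:two}
U(x)-U(y)\le\eta+\Psi(x,y),\qquad \Psi(x,y):=(1+\ell(y))W(x-y)+|x-y|^2,
\end{equation}
whenever $|x|<2R$ and $|y|<R$. Assertion (1) follows by taking $\eta=0$. For $U\in\E$, every $\eta>0$ is admissible with a suitable $L$. Letting $R\to\infty$ and then $\eta\to0$, we obtain (2).

In the proof of the claim, $C$ depends only on $F$ and $L$. Where (\ref{eq:two}) fails, we have $\ell(y)\le L$ and $0<r:=|x-y|\le C$. In particular, $R\ge M/L$. So if $M$ is large and (\ref{eq:two}) fails somewhere, then $U(x)-U(y)-\Psi$ attains its maximum at such a pair. Put $\delta=\ell(y)^2/M\le L^2/M$. Then $|D\ell|+|D^2\ell|\le C\delta$ at $y$.

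The vectors $p=D_x\Psi$ and $p'=-D_y\Psi$ satisfy
\[
|p|\le C,\qquad c(p)\ge p\cdot\omega(x-y)\ge1+\ell,\qquad |p-p'|\le Cr\delta .
\]
We apply Lemma \ref{lem:sums} to $U$ and $-U$ with $\varepsilon=r$, and call the matrices $X$ and $-Y$. Then $0\le Q\le C/r$, and
\[
\tr(a(p)X)\ge c(p)-1\ge\ell,\qquad \tr(a(p')Y)\le c(p')-1 .
\]
Let $S=(\sigma(p);\sigma(p'))$ and $S'=(\sigma(p);0)$. The quadratic form of $H$ at $(\xi,\xi')$ is
\[
\big((1+\ell)D^2W+2I\big)[\xi-\xi',\xi-\xi']+2(D\ell\cdot\xi')\big(DW\cdot(\xi-\xi')\big)+W\,D^2\ell[\xi',\xi'] .
\]
Since $|\sigma(p)-\sigma(p')|\le Cr\delta$, it follows that $|HS|\le C\delta$ and $H[S,S]\le Cr\delta$. Hence
\[
Q[S,S]\le Cr\delta+c(p')-c(p)\le Cr\delta ,
\]
and the Cauchy--Schwarz inequality gives $|Q[S,S']|\le C\sqrt\delta$. On the other hand, $Q[S,S']=-\tr(a(p)X)+O(\delta)$. Thus $\ell\le C\sqrt\delta=C\ell/\sqrt M$, which is false for large $M$.
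\end{proof}

By (2) and the stability of viscosity solutions, $\{U\in\E\mid|U(0)|\le K\}$ is compact for every $K$.

\subsection{Concavity of entire solutions}

\begin{proof}[Proof of Theorem $\ref{thm:concave}$]
Let $U\in\E$. We first show that
\begin{equation}\label{eq:coarse}
U(x)+U(y)-2U(z)\le C\log(2+|x-y|),\qquad z=\tfrac12(x+y).
\end{equation}
We may assume that $|x-y|$ is large. Lemma \ref{lem:barrier} with $r=|x-y|^2$ gives $\zeta\in\partial B(z,r)$ with $U(\zeta)\le U(z)-r+C\log r$. Then
\[
U(x)+U(y)\le2U(\zeta)+W(x-\zeta)+W(y-\zeta)\le2U(\zeta)+2r+C,
\]
which proves (\ref{eq:coarse}).

Fix $\delta\in(0,1)$. For small $\varepsilon>0$ consider
\[
\Phi=U(x)+U(y)-2U(z)-\frac{|w|^4}\delta-\varepsilon|x-y|^2,\qquad w=x+y-2z .
\]
Its supremum is finite and nonnegative, and $x-y$ and $w$ are bounded along a maximizing sequence. We replace $U$ by a limit of functions $U(\cdot+z_k)-U(z_k)$. The supremum keeps its value and is now attained, at $(x,y,z)$ say. Put
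\[
p=4|w|^2w/\delta,\qquad q=2\varepsilon(x-y).
\]
Comparing $z$ with $\frac12(x+y)$ gives $|w|^3\le C\delta$. The supersolution inequality at $z$ gives $1\le C(|p|+|w|^2/\delta)$. Thus $|p|$ lies between two positive constants that depend only on $F$ and $\delta$. By (\ref{eq:coarse}), $q\to0$ as $\varepsilon\to0$. Below, $o(\cdot)$ refers to this limit.

Lemma \ref{lem:sums}, with parameter $1$, gives matrices $X_1,X_2,-2X_3$ and a matrix $Q\ge0$ that is bounded independently of $\varepsilon$. With $p_1=p+q$, $p_2=p-q$ and $p_3=p$, the numbers
\[
e_1=1-F(p_1,X_1),\qquad e_2=1-F(p_2,X_2),\qquad e_3=F(p_3,X_3)-1
\]
are nonnegative. Let $S=(\sigma(p_1);\sigma(p_2);\sigma(p_3))$ and $S'=(\sigma(p_1);-\sigma(p_2);0)$. We have $\sigma(p_1)+\sigma(p_2)-2\sigma(p_3)=O(|q|^2)$ and $\sigma(p_1)-\sigma(p_2)=O(|q|)$. Therefore $|HS|=o(|q|)$ and $H[S,S]=o(|q|^2)$. It follows that
\begin{align*}
Q[S,S]+e_1+e_2+2e_3+\big(c(p+q)+c(p-q)-2c(p)\big)&=o(|q|^2),\\
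Q[S,S']+e_1-e_2+\big(c(p+q)-c(p-q)\big)&=o(|q|).
\end{align*}
All five terms on the left of the first line are nonnegative, so each is $o(|q|^2)$. In particular, $D^2c(p)[q,q]=o(|q|^2)$. Also $Q[S,S']=o(|q|)$ by the Cauchy--Schwarz inequality, and the second line gives $Dc(p)\cdot q=o(|q|)$.

Since $cD^2c+Dc\otimes Dc$ is positive definite, $q=0$ for small $\varepsilon$. Then $x=y$, and $\sup\Phi\le C|w|\le C\delta^{1/3}$. Letting $\varepsilon\to0$ and then $\delta\to0$ shows that the original function $U$ is concave.

Finally, let $U(x_0)<\sup U$. By concavity, we can choose coordinates in which $\partial_nU$ is bounded below by a positive constant near $x_0$. The level sets $\{U=t\}$ are then graphs $x_n=f(x',t)$, where $f$ is Lipschitz and $f_t\ge1/C$. The function $f$ is a viscosity solution of
\begin{equation}\label{eq:graph}
f_t=\sum_{i,j<n}a_{ij}(-Df,1)f_{ij}+c(-Df,1).
\end{equation}
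This equation is uniformly parabolic for bounded gradients. We modify its coefficients for large gradients, and solve the Dirichlet problem with data $f$ in a small cylinder \cite[Chapter XII]{Lie}. The solution is smooth inside and equals $f$ by comparison. Hence $f$ and $U$ are smooth.
\end{proof}

\begin{lem}\label{lem:flat}
Let $U\in\E$ and let $\ell$ be an affine function with $c(D\ell)=1$. If $U\le\ell$ and $U(x)=\ell(x)$, then $U=\ell$ in the half-space $\{\ell<\ell(x)\}$.
\end{lem}

\begin{proof}
Let $\omega=-Dc(D\ell)\in\Sigma$. Since $U$ is $1$-Lipschitz, $U(x+r\omega)\ge U(x)-r=\ell(x+r\omega)$ for $r>0$. So $U=\ell$ at some point of each hyperplane $\{\ell=t\}$ with $t<\ell(x)$. Near any such contact point, the level sets of $U$ and of $\ell$ are ordered smooth solutions of (\ref{eq:graph}) that touch. By the strong maximum principle, the contact set is open in the hyperplane. It is also closed.
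\end{proof}

\section{An asymptotic conservation law}

From now on we assume (A1)--(A4). We use the polar coordinates $x=r\omega$ with $r=W(x)$, the derivative $\partial_r=\omega\cdot D$, and the measure
\[
d\nu=dr\,d\gamma(\omega)=j(x)\,dx .
\]
The density $j$ is smooth, positive and homogeneous of degree $1-n$.

\subsection{The change of variables}

Let $U$ be an $L$-Lipschitz function on $\R^n$, and put
\begin{equation}\label{eq:v}
\rho=U-U(0)+W,\qquad v=W^{\frac{n-1}2}e^{-\rho/\tau}.
\end{equation}
In this section we assume that
\begin{equation}\label{eq:lower}
\rho\ge-\Lambda\log(2+W)
\end{equation}
for a constant $\Lambda$. Constants may depend on $F$, $L$ and $\Lambda$. Since $|\rho|\le(L+1)W$, the function $\log v$ is Lipschitz in $\{W\ge1\}$. The next proposition says that $v$ is almost constant along rays in a weak sense.

\begin{prop}\label{prop:cons}
There is $R_0$ with the following property. Let $R\ge R_0$, let $Z$ be a closed set, and put $Z_k=Z+B(0,kR)$. Suppose that in $Z_3$ we have $W\ge2R$, that $U$ is a solution there, and that $c(DU)\le1+\Lambda/R$ there. If $\zeta$ is a Lipschitz function supported in $Z$ with $|\zeta|+R|D\zeta|\le1$, then for every $N$
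\[
\Big|\int v\,\partial_r\zeta\,d\nu\Big|\le CR^{-11/10}\int_{Z_3}v\,d\nu+C_NR^{-N},
\]
provided that the integral on the right is finite.
\end{prop}

\begin{proof}
We may assume that $\zeta\ge0$ has compact support. Put
\[
\lambda=R^{3/4},\qquad\theta=R^{-11/30},\qquad h=(\log R)^3 .
\]
\textbf{Step 1.} \textit{Regularization.} Define
\[
U^+(x)=\max_y\Big\{U(y)-\frac{W(x-y)^2}{2\lambda}\Big\}-\frac\lambda2,\qquad
U^-(x)=\min_y\Big\{U(y)+\frac{W(x-y)^2}{2\lambda}\Big\}+\frac\lambda2 .
\]
These functions are $L$-Lipschitz and satisfy $\pm D^2U^\pm\ge-C/\lambda$. The extrema are attained at points with $W(x-y)\le2L\lambda$. Hence $U^+$ is a subsolution and $U^-$ is a supersolution in $Z_2$. Put $\rho^\pm=U^\pm-U(0)+W$ and $v^\pm=W^{(n-1)/2}e^{-\rho^\pm/\tau}$. The choices $y=x\mp\lambda\omega$ and the bound on $c(DU)$ give, in $Z_2$,
\begin{equation}\label{eq:sand}
\begin{aligned}
\rho(x-\lambda\omega)&\le\rho^+(x)\le\rho(x)+CR^{-1/4},\\
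\rho(x)-CR^{-1/4}&\le\rho^-(x)\le\rho(x+\lambda\omega).
\end{aligned}
\end{equation}
Let $0\le g\le1$ be supported in $\overline Z_1$, with $g=1$ on $Z$ and $|Dg|\le C/R$. By (\ref{eq:sand}), we have $v^+\ge(1-CR^{-1/4})v$ and $v^+(x)\le(1+CR^{-1/4})v(x-\lambda\omega)$. Since $\nu$ is invariant under radial shifts and $\lambda/R=R^{-1/4}$, the second inequality gives
\[
\int g\,(v^+-v)\,d\nu\le CR^{-1/4}\int_{Z_3}v\,d\nu .
\]
Together with the first inequality, this bounds $v^+-v$ in $L^1$. The same argument with the inequalities reversed applies to $v^-$. Thus
\begin{equation}\label{eq:L1}
\int_Z|v^\pm-v|\,d\nu\le CR^{-1/4}\int_{Z_3}v\,d\nu .
\end{equation}
\textbf{Step 2.} \textit{Good and bad points.} Fix one of the two signs. For $x\in Z$, let $\rho_*$ be the infimum of $\rho$ over $B(x,R)$. We call $x$ good if
\[
\rho^\pm(x)\le(\log W(x))^2\qquad\text{and}\qquad\rho^\pm(x)\le\rho_*+h,
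\]
and bad otherwise. We claim that at bad points
\begin{equation}\label{eq:bad}
v^\pm(x)\le e(x):=R^{-n-2}\sup_{B(x,R)}v+C_NW(x)^{-N-1}.
\end{equation}
This is clear if the first condition fails. Otherwise $|\rho^\pm(x)|\le(\log W(x))^2$ by (\ref{eq:lower}) and (\ref{eq:sand}), and there is $y\in B(x,R)$ with $\rho(y)<\rho^\pm(x)-h$. As $|\tau(y)-\tau(x)|\le CR/W(x)$, we obtain
\[
\frac{\rho(y)}{\tau(y)}\le\frac{\rho^\pm(x)}{\tau(x)}+C(\log R)^2-\frac hC ,
\]
which implies (\ref{eq:bad}) for large $R$. Since $\log v$ is Lipschitz, $\sup_{B(x,R)}v\le C\int_{B(x,2R)}v\,dy$. Fubini's theorem then yields
\begin{equation}\label{eq:e}
\int_Ze\,d\nu\le CR^{-2}\int_{Z_3}v\,d\nu+C_NR^{-N}.
\end{equation}

Next we claim that at good points of differentiability
\begin{equation}\label{eq:small}
|D\rho^\pm(x)|\le C\sqrt{h/\lambda}=o(\theta)\qquad(R\to\infty).
\end{equation}
Let $\omega=\omega(x)$. By (\ref{eq:sand}), one of the points $x'=x$ and $x'=x-\lambda\omega$ has $\rho(x')\le\rho_*+h+1$. Lemma \ref{lem:barrier} gives $z\in\partial B(x',R/2)$ with
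\[
\rho(z)+\Delta(x',z-x')\le\rho(x')+C\log R\le\rho_*+Ch .
\]
Since $\rho(z)\ge\rho_*$, we get $\rho(z)\le\rho_*+Ch$ and, by (\ref{eq:tri}), $|\omega(z-x')-\omega|\le C\sqrt{h/R}$.

Let $y=x+s\omega+\xi$ with $|s|\le\lambda$ and $|\xi|\le\sqrt R$. Both $\omega(y)$ and $\omega(z-y)$ are within $C\sqrt{h/R}$ of $\omega$. The bound on $c(DU)$ and (\ref{eq:tri}) therefore give
\[
\rho_*\le\rho(y)\le\rho(z)+\Delta(y,z-y)+C\le\rho_*+Ch .
\]
By (\ref{eq:sand}), it follows that $|\rho^\pm-\rho_*|\le Ch$ in $B(x,\sqrt{h\lambda})$. As $\pm D^2\rho^\pm\ge-C/\lambda$, this proves (\ref{eq:small}).
\\
\textbf{Step 3.} \textit{A linear inequality.} Put $A=a(DW)+\theta I$. We show that a.e.\ in $Z$
\begin{equation}\label{eq:lin}
\pm\big(\partial_rv^\pm+\tr(AD^2v^\pm)\big)\le C\big(R^{-11/10}v^\pm+e\big),\qquad|Dv^\pm|\le C(\theta v^\pm+e).
\end{equation}
At bad points this follows from (\ref{eq:bad}), since $|D\rho^\pm|\le C$ and $\pm D^2\rho^\pm\ge-C$.

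Let $x$ be a good point at which $U^\pm$ is twice differentiable. We have $DU^\pm=D\rho^\pm-DW$. By (\ref{eq:dual}), (\ref{eq:small}) and (A4), which reads $a(DW)=\frac\tau2D^2c(DW)$,
\[
c(DU^\pm)=1-\partial_r\rho^\pm+\frac1\tau\langle AD\rho^\pm,D\rho^\pm\rangle+O(\theta^3).
\]
Also $0\le A-a(DU^\pm)\le2\theta I$ by (\ref{eq:small}), so that
\[
\pm\tr\big((A-a(DU^\pm))D^2U^\pm\big)\ge-C\theta/\lambda .
\]
Finally, $\tr(AD^2W)=\frac{\tau(n-1)}{2W}+O(\theta/R)$. We insert these three relations into the inequality $\pm(F(DU^\pm,D^2U^\pm)-1)\le0$. Since $\theta^3$ and $\theta/\lambda$ are at most $R^{-11/10}$, we obtain $\pm\mathcal N\le CR^{-11/10}$, where
\[
\mathcal N=-\partial_r\rho^\pm+\frac1\tau\langle AD\rho^\pm,D\rho^\pm\rangle-\tr(AD^2\rho^\pm)+\frac{\tau(n-1)}{2W}.
\]
We have $\partial_r\tau=0$, $|D^k\tau|\le CW^{-k}$ and $|\rho^\pm|/W\le C(\log R)^2/R$. Differentiating the definition of $v^\pm$ therefore gives
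\[
\partial_rv^\pm+\tr(AD^2v^\pm)=v^\pm\Big(\frac{\mathcal N}\tau+O\Big(\frac{\theta(\log R)^2}R\Big)\Big),\qquad|Dv^\pm|\le C\theta v^\pm .
\]
This proves (\ref{eq:lin}).
\\
\textbf{Step 4.} \textit{Integration.} The functions $\pm v^\pm$ are locally semiconcave, so the singular parts of their Hessians are nonpositive. Hence we may multiply the first inequality in (\ref{eq:lin}) by $\zeta$ and integrate by parts once. Since $|D(\zeta jA)|\le Cj/R$, the second inequality in (\ref{eq:lin}) controls the term that comes from $D^2v^\pm$. We obtain
\[
\mp\int v^\pm\,\partial_r\zeta\,d\nu\le C\int_Z\big(R^{-11/10}v^\pm+e\big)\,d\nu .
\]
The two signs, together with (\ref{eq:L1}) and (\ref{eq:e}), give the conclusion.
\end{proof}

\subsection{Convergence of the boundary measures}

Fix a smooth function $\chi\ge0$ supported in $[1,2]$ with $\int\chi=1$, and let $\eta(s)=\int_0^s\chi$. Define measures on $\Sigma$ by
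\[
\mu_R(f)=\frac1R\int f(\omega)\,\chi(r/R)\,v\,d\nu .
\]

\begin{lem}\label{lem:cauchy}
Let $R_1\le\infty$. Suppose that, for every $R\le R_1$, the function $U$ is a solution with $c(DU)\le1+\Lambda/R$ in $B(0,10R)$. Then for $C\le R\le R'\le R_1$ and $f\in C^1(\Sigma)$,
\[
\mu_R(\Sigma)\le C,\qquad|\mu_R(f)-\mu_{R'}(f)|\le CR^{-1/10}\|f\|_{C^1}.
\]
\end{lem}

\begin{proof}
The gradient bound gives $\rho(r'\omega)\ge\rho(r\omega)-C$ for $r\le r'\le10R$. Hence
\begin{equation}\label{eq:mono}
v(r'\omega)\le Cv(r\omega)\qquad\text{for }R/4\le r\le r'\le10R .
\end{equation}
Let $R'\in[2R,4R]$. We apply Proposition \ref{prop:cons} at the scale $R/10$ to a multiple of $\zeta=f(\omega)(\eta(r/R)-\eta(r/R'))$. With (\ref{eq:mono}) we get
\begin{equation}\label{eq:rec}
|\mu_R(f)-\mu_{R'}(f)|\le\|f\|_{C^1}\big(CR^{-1/10}\mu_{R/4}(\Sigma)+C_NR^{-N}\big).
\end{equation}
In particular, the numbers $m_k=\mu_{2^k}(\Sigma)$ satisfy $m_{k+1}\le m_k+C2^{-k/10}(m_{k-2}+1)$ for large $k$. The first terms are bounded by (\ref{eq:lower}), so all terms are bounded. By (\ref{eq:mono}), so is $\mu_R(\Sigma)$. The second assertion follows by summing (\ref{eq:rec}) along a chain of radii with ratios in $[2,4]$. If $R'<2R$, we compare both radii with $4R$.
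\end{proof}

\begin{prop}\label{prop:measure}
For every $U\in\E$ the limit $\mu^U$ in Theorem $\ref{thm:class}(1)$ exists, and it depends continuously on $U$. Moreover,
\begin{gather}
\mu^{U(\cdot+z)-s}=\exp\Big(\frac{s+DW(\omega)\cdot z}{\tau(\omega)}\Big)\mu^U\qquad(z\in\R^n,\ s\in\R),\label{eq:cov}\\
1/C\le\mu^U(\Sigma)\le C\qquad\text{if }U(0)=0.\label{eq:mass}
\end{gather}
\end{prop}

\begin{proof}
Adding a constant to $U$ multiplies the measures in Theorem \ref{thm:class}(1) by a fixed smooth function. So we may assume that $U(0)=0$. By Proposition \ref{prop:grad}, $\rho$ is nonnegative and nondecreasing along rays. Lemma \ref{lem:cauchy} applies with $R_1=\infty$ and shows that $\mu_R$ converges weakly, at a rate independent of $U$. Hence the limit is continuous in $U$ and has bounded mass.

The proof of (\ref{eq:rec}) allows different functions $\chi$ in the two terms, so the limit does not depend on $\chi$. If $\chi$ is supported in $[1,1+\varepsilon]$ and $f\ge0$, the monotonicity of $\rho$ gives
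\[
(1+\varepsilon)^{-\frac{n-1}2}\mu_R(f)\le\int_\Sigma f(\omega)v(R\omega)\,d\gamma\le(1+\varepsilon)^{\frac{n-1}2}\mu_{R/(1+\varepsilon)}(f).
\]
Thus the limit $\mu^U$ exists and equals $\lim\mu_R$.

To prove (\ref{eq:cov}), we write $\mu_R(f)$ for $U(\cdot+z)-s$ as an integral in $x$ and replace $x$ by $x-z$. The region where $U+W>(\log R)^2$ contributes $o(1)$. Elsewhere we use $W(x-z)=W(x)-DW(x)\cdot z+O(1/R)$ and $\tau(x-z)=\tau(x)+O(1/R)$. The formula follows as $R\to\infty$.

By compactness and continuity, the lower bound in (\ref{eq:mass}) follows once we know that $\mu^U\ne0$. By Lemma \ref{lem:barrier}, each sphere $\{W=r\}$ with $r\ge2$ contains a point where $\rho\le C\log r$. Since $\rho$ is Lipschitz, $m_k\ge2^{-N_0k}$ for some $N_0$ and all large $k$. Suppose that $m_k\to0$, and put $\overline m_k=\sup_{i\ge k}m_i$. Summing (\ref{eq:rec}) from $k$ to infinity gives
\[
\overline m_k\le C2^{-k/10}\,\overline m_{k-2}+C_N2^{-Nk}.
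\]
Hence $2^{Nk}\overline m_k$ is bounded for every $N$, which is a contradiction.
\end{proof}

For $\omega_0\in\Sigma$, the affine function $\ell(x)=s-DW(\omega_0)\cdot x$ belongs to $\E$. Laplace's method and the definition of $\gamma$ give
\begin{equation}\label{eq:plane}
\mu^\ell=e^{-s/\tau(\omega_0)}\,\delta_{\omega_0}.
\end{equation}

\section{Representation of solutions}

\subsection{A proof of the classification}

\begin{proof}[Proof of Theorem $\ref{thm:class}$]
Assertion (1) is contained in Proposition \ref{prop:measure}. Applying (\ref{eq:mass}) and (\ref{eq:cov}) to $U(\cdot+x)-U(x)$, we obtain
\[
\frac1C\le\int_\Sigma\exp\Big(\frac{U(x)+DW(\omega)\cdot x}{\tau(\omega)}\Big)d\mu^U(\omega)\le C .
\]
Since $\tau$ is bounded and positive, this proves (3). It remains to prove (2).
\\
\textbf{Step 1.} \textit{Comparison.} Clearly $U_1\le U_2$ implies $\mu^{U_1}\ge\mu^{U_2}$. For the converse, fix $\delta>0$ and let
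\[
s_\delta=\sup\Big\{U_1(x)-U_2(y)-\frac{|x-y|^4}\delta\ \Big|\ x,y\in\R^n,\ U_1,U_2\in\E,\ \mu^{U_1}\ge\mu^{U_2}\Big\}.
\]
By (3), $0\le s_\delta<\infty$. By (\ref{eq:cov}), we can normalize a maximizing sequence so that $y=0$ and $U_2(0)=0$. Then $x$ and $U_1(0)$ stay bounded. By compactness and the continuity of $\mu^U$, the supremum is attained, at $(x,y,U_1,U_2)$ say.

Since $F^*(0,O)=0$ and $U_2$ is a supersolution, $x\ne y$. Put $p=4|x-y|^2(x-y)/\delta$. Lemma \ref{lem:sums} gives matrices $X$ and $-Y$ with
\[
\tr(a(p)X)\ge c(p)-1\ge\tr(a(p)Y).
\]
For $S=(\sigma(p);\sigma(p))$ we have $HS=0$, and so $0\le Q[S,S]=\tr(a(p)(Y-X))\le0$. Thus both inequalities above are equalities, and $QS=0$. This gives $X\sigma(p)=0$ and hence $c(p)=1$. In particular, $|x-y|\le C\delta^{1/3}$.

The function $U_1$ is touched from above at $x$, and $U_2$ from below at $y$, by smooth functions with gradient $p$. By concavity,
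\[
U_1\le\ell_1:=U_1(x)+p\cdot(\,\cdot-x),\qquad U_2\le\ell_2:=U_2(y)+p\cdot(\,\cdot-y).
\]
Let $\omega_0\in\Sigma$ satisfy $DW(\omega_0)=-p$. By Lemma \ref{lem:flat}, $U_1=\ell_1$ in a half-space. This half-space contains $R\omega$ for all $\omega$ near $\omega_0$ and all large $R$. By (\ref{eq:plane}),
\[
e^{-\ell_1(0)/\tau(\omega_0)}=\mu^{U_1}(\{\omega_0\})\ge\mu^{U_2}(\{\omega_0\})\ge e^{-\ell_2(0)/\tau(\omega_0)} .
\]
Hence $\ell_1\le\ell_2$, and $s_\delta\le p\cdot(x-y)\le C\delta^{1/3}$. Letting $\delta\to0$, we conclude that $\mu^{U_1}\ge\mu^{U_2}$ implies $U_1\le U_2$. In particular, $U\mapsto\mu^U$ is injective.
\\
\textbf{Step 2.} \textit{Existence.} For finite sums of point masses we follow the construction of \cite{MRR}. Let $\mu=\sum_{i=1}^k\alpha_i\delta_{\omega_i}$ with distinct $\omega_i$ and $\alpha_i>0$. Put
\[
\ell_i(x)=-DW(\omega_i)\cdot x-\tau(\omega_i)\log\alpha_i,\qquad u_+=\min_i\ell_i,\qquad u_-=-\Theta\log\sum_ie^{-\ell_i/\Theta}.
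\]
Then $u_-\le u_+$, and $u_+$ is a $1$-Lipschitz supersolution. With weights proportional to $e^{-\ell_i/\Theta}$, the vectors $D\ell_i$ have mean $Du_-$ and covariance matrix $K=-\Theta D^2u_-$. The strong convexity of $c^2$ gives $c(Du_-)\le1-C^{-1}\tr K$. Hence $u_-$ is a subsolution if $\Theta$ is large.

Lemma \ref{lem:perron} gives $U\in\E$ with $u_-\le U\le u_+$. In a small cone around $\omega_i$ we have $U-\ell_i\to0$ at infinity. Outside these cones, $U+W$ grows linearly. Thus $\mu^U=\mu$ by (\ref{eq:plane}).

Now let $\mu\in\M$, and let $U_k\in\E$ be any sequence with $\mu^{U_k}\to\mu$. Such a sequence exists by the above. By (3), $U_k(0)$ is bounded. Every limit point $U$ of the sequence satisfies $\mu^U=\mu$, and there is only one such $U$ by Step 1. This proves the surjectivity and the continuity of the inverse.
\end{proof}

\subsection{A proof of the formula for the free boundary problem}

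\begin{proof}[Proof of Theorem $\ref{thm:fbp}$]
Let $d(x)=\inf_{y\in D_0}W(x-y)$. If $r_0\ge2C_1$, then $2(W(\cdot-y)-r_0)$ is a supersolution outside $\overline{B(y,r_0)}$. Taking the infimum over the balls that form $D_0$, we see that $2d$ is a supersolution outside $\overline D_0$. Lemma \ref{lem:perron} with $u_-=0$ and $u_+=2d$ proves the existence.

Now let $U$ be as in the statement. By Lemma \ref{lem:barrier} and the Lipschitz bound,
\begin{equation}\label{eq:d}
d-C\log(2+d)\le U\le Ld .
\end{equation}
Hence (\ref{eq:formula}) is clear where $U$ is bounded. We translate $x$ to the origin and assume that $T:=U(0)$ is large. With the notation (\ref{eq:v}), we must show that $\int_{D_0}v\,d\nu\asymp1$.
\\
\textbf{Step 1.} \textit{Estimates along rays.} Proposition \ref{prop:grad} and (\ref{eq:d}) give $c(DU)\le1+C/(1+U)$ a.e. So $U-C\log(1+C+U)$ is $1$-Lipschitz, that is,
\begin{equation}\label{eq:loglip}
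U(y)-U(y')\le W(y-y')+C\log\frac{1+C+U(y)}{1+C+U(y')}.
\end{equation}
Taking $y=0$ proves (\ref{eq:lower}).

Let $s,K\ge1$, and let $y=r_1\omega$ satisfy $U(y)\le Ks$ and $r_1\ge s/K$. For $r\ge r_1$ we have $\rho(r\omega)-\rho(y)\ge r-r_1-Ks$. If also $1+U(r\omega)\ge s/K$, then $\rho(r\omega)-\rho(y)\ge-C_K$ by (\ref{eq:loglip}). Therefore
\begin{equation}\label{eq:ray}
\int_{\{r\ge r_1,\ 1+U(r\omega)\ge s/K\}}v(r\omega)\,dr\le C_K\,s\,v(y).
\end{equation}
For $1\le t\le T/4$ define
\[
M(t)=\frac1t\int\chi(U/t)\,v\,d\nu .
\]
On a ray that meets $\{U\le t\}$, the function $U$ must first decrease from $2t$ to $t$. So the integral of $\chi(U/t)$ over the part of the ray before its first point in $\{U\le t\}$ is at least $t/L$. We average (\ref{eq:ray}) over this part, with the weight $\chi(U/t)$, and integrate in $\omega$. This gives
\begin{equation}\label{eq:back}
\int_{\{t/16\le U\le t\}}v\,d\nu\le CtM(t),\qquad\int_{D_0}v\,d\nu\le C(t)M(t).
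\end{equation}
Next,
\[
v\,\partial_rU=-v+\frac{\tau(n-1)}{2r}\,v-\tau\,\partial_rv ,
\]
and $r\ge2t/L$ on $\{U\le2t\}$. An integration by parts in $r$ gives
\begin{equation}\label{eq:flux}
\int v\,\partial_r\big(\eta(U/t)\big)\,d\nu=-M(t)+O\Big(t^{-2}\int_{\{t\le U\le2t\}}v\,d\nu\Big).
\end{equation}
All these integrals converge, because $\rho\ge W-T$.
\\
\textbf{Step 2.} \textit{From the origin to the scale $T$.} Lemma \ref{lem:cauchy} applies with $R_1=T/(100L)$. Consider any sequence of admissible functions $U$ with $T\to\infty$. Along a subsequence, $U-U(0)$ converges to some $U_\infty\in\E$. Since $\mu_R$ passes to the limit for fixed $R$, Lemma \ref{lem:cauchy} gives
\begin{equation}\label{eq:first}
\mu_{R_1}(\Sigma)\to\mu^{U_\infty}(\Sigma).
\end{equation}
By (\ref{eq:mass}), we have $\mu_{R_1}(\Sigma)\asymp1$ for large $T$.

Let $T/32\le t\le T/4$. We apply Proposition \ref{prop:cons} at the scale $R_1/10$ to a multiple of $\zeta=\eta(r/R_1)\,\eta(U/t)$. Where one of the two factors varies, the other equals $1$. Also $Z_3\subset\{W\ge R_1/2,\ U\ge t/2\}$. By (\ref{eq:ray}), the integral of $v$ over this set is at most $CT\mu_{R_1/4}(\Sigma)\le CT$. With (\ref{eq:flux}) we obtain
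\begin{equation}\label{eq:junction}
|M(t)-\mu_{R_1}(\Sigma)|\le CT^{-1/10}.
\end{equation}
\textbf{Step 3.} \textit{From the scale $T$ to $D_0$.} Let $t_*\le t\le T/16$, where $t_*$ is a large constant. We apply Proposition \ref{prop:cons} at the scale $t/(12L)$ to a multiple of $\zeta=\eta(2U/t)-\eta(U/t)$. Now $Z_3\subset\{t/4\le U\le4t\}$. By (\ref{eq:flux}) and (\ref{eq:back}),
\[
|M(t/2)-M(t)|\le Ct^{-1/10}\big(M(4t)+1\big).
\]
We iterate this over dyadic values of $t$, starting from (\ref{eq:junction}). It shows first that $M$ is bounded, and then that
\begin{equation}\label{eq:M}
|M(t)-\mu_{R_1}(\Sigma)|\le Ct^{-1/10}\qquad\text{for }t_*\le t\le T/16 .
\end{equation}
So we can fix a constant $t$ for which $M(t)\asymp1$.

The upper bound for $\int_{D_0}v\,d\nu$ now follows from (\ref{eq:back}). By (\ref{eq:d}), every point of $\{U\le2t\}$ is at a bounded distance from a ball of radius $r_0$ contained in $D_0$. Since $\log v$ and $\log j$ are Lipschitz in $\{W\ge1\}$, Fubini's theorem gives $M(t)\le C\int_{D_0}v\,d\nu$. This is the lower bound.
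\end{proof}

\subsection{Applications}

We begin with the traveling graphs $x_n=f(x')+st$ of $V=1-\kappa$.

\begin{cor}\label{cor:wave}
Let $s>1$. The uniformly continuous solutions of
\[
\Div\frac{Df}{\sqrt{1+|Df|^2}}+1=\frac s{\sqrt{1+|Df|^2}}\qquad\text{in }\R^{n-1}
\]
are convex. They are in one-to-one correspondence with the nonzero finite measures $\mu$ on $S^{n-2}$, in such a way that
\[
\Big|f(x')-2s\log\int_{S^{n-2}}\exp\Big(\frac{\sqrt{s^2-1}}{2s}\,\xi\cdot x'\Big)d\mu(\xi)\Big|\le C(n)\,s .
\]
\end{cor}

\begin{proof}
The formula $U=(x_n-f(x'))/s$ identifies these solutions with the functions $U\in\E$ that satisfy $U(\cdot+he_n)-h/s=U$ for all $h$. By (\ref{eq:cov}) and Theorem \ref{thm:class}(2), this holds if and only if $\mu^U$ is supported on the sphere $\{\omega_n=-1/s\}$. The rest follows from Theorem \ref{thm:class}(3) and Theorem \ref{thm:concave}.
\end{proof}

For bounded initial sets, the convergence to the Wulff shape can be refined up to an error that tends to zero.

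\begin{cor}\label{cor:wulff}
If $D_0$ is bounded in Theorem $\ref{thm:fbp}$, then there is $g\in C(\Sigma)$ such that
\[
U(R\omega)=R+(n-1)\,b(DW(\omega))\log R+g(\omega)+o(1)\qquad\text{as }R\to\infty,
\]
uniformly in $\omega\in\Sigma$.
\end{cor}

\begin{proof}
By (\ref{eq:formula}), the function $g_R(\omega)=U(R\omega)-R-\frac{n-1}2\tau(\omega)\log R$ is bounded. Hence every limit $U_\infty$ of the functions $U(R\omega+\cdot)-U(R\omega)$ is at a bounded distance from a linear solution. Being concave, it equals that solution, and $\mu^{U_\infty}(\Sigma)=1$ by (\ref{eq:plane}).

We use (\ref{eq:first}) and (\ref{eq:M}) with the origin placed at $R\omega$. For fixed $t\ge t_*$, they give $|M(t)-1|\le Ct^{-1/10}+o(1)$ as $R\to\infty$. The integral $M(t)$ extends over a fixed compact set, on which $W(y-R\omega)=R-DW(\omega)\cdot y+O(1/R)$. Therefore
\[
M(t)=(1+o(1))\,e^{g_R(\omega)/\tau(\omega)}J_t(\omega),
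\]
where
\[
J_t(\omega)=\frac{j(-\omega)}t\int\chi(U(y)/t)\,e^{(DW(\omega)\cdot y-U(y))/\tau(\omega)}\,dy
\]
is continuous and positive. For large $t$ it follows that $\limsup_{R\to\infty}\sup_\Sigma|g_R+\tau\log J_t|\le Ct^{-1/10}$. Letting $t\to\infty$ shows that $g_R$ converges uniformly.
\end{proof}

\begin{rem}\label{rem:nec}
Assumption (A4) cannot be removed from Theorem \ref{thm:fbp}. Suppose that (A1)--(A3) hold, and that (\ref{eq:formula}) holds for all $D_0$ with some smooth, positive, even and $0$-homogeneous function $\tau$. Take $p$ with $c(p)=1$, put $\omega=Dc(p)$, and let $\xi\ne0$ be orthogonal to $\omega$. Let $P$ be the plane spanned by $p$ and $\xi$.

For functions that are invariant along $P^\perp$, equation (\ref{E}) reduces to an equation in $P$, for which (A4) is automatic. Let $D_0=P^\perp+B(0,r_0)$ with $r_0$ large. Theorem \ref{thm:fbp} in the plane gives a solution with
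\[
U(R\omega)=R+\frac{\langle a(p)\xi,\xi\rangle}{\langle D^2c(p)\xi,\xi\rangle}\log R+O(1).
\]
On the other hand, (\ref{eq:formula}) in $\R^n$ and Laplace's method give $U(R\omega)=R+\frac12\tau(\omega)\log R+O(1)$. Since $\xi$ is arbitrary and $a(p)p=D^2c(p)p=0$, we obtain $a(p)=\frac12\tau(\omega)D^2c(p)$, which is (A4). Without (A4), Theorem \ref{thm:concave} still applies, but we do not have a parametrization of $\E$.
\end{rem}

\end{document}
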